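\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the formal principle for submanifolds with semi-negative normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Grauert's formal principle for a compact curve whose normal bundle is
semi-negative, but neither negative nor of degree zero. In genus at least two, we
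prove that every such bundle, of any rank, is the normal bundle of two formally
isomorphic neighborhoods which are not biholomorphic. In genus one, we prove that
the formal principle holds for all embeddings if the normal bundle is the sum of
a semistable negative bundle and of a flat line bundle satisfying a Brjuno
condition: the curve is then exceptional or has a linearizable neighborhood. The
underlying convergence theorem holds on every projective manifold.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $C$ be a compact connected complex submanifold of a complex manifold $M$ and
let $N$ be its normal bundle. We call the germ $(M,C)$ a \emph{neighborhood} of
$C$. Two neighborhoods are \emph{formally isomorphic} if their completions along
$C$ are isomorphic. A neighborhood is \emph{linearizable} (resp.\ \emph{formally
linearizable}) if it is biholomorphic (resp.\ formally isomorphic) to the germ of
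$N$ along its zero section. The \emph{formal principle} holds for $(M,C)$ if each
neighborhood formally isomorphic to $(M,C)$ is biholomorphic to it. We say that
$N$ \emph{forces} the formal principle if it holds for all neighborhoods with
normal bundle $N$.

The question of which bundles have this property goes back to H.~Grauert
\cite{Gra62}. By his work and that of H.~Hironaka and H.~Rossi \cite{HR64}, every
\emph{negative} bundle, that is every bundle with ample dual, has it. Positivity
assumptions were treated by P.~Griffiths \cite{Gri66}, M.~Commichau and H.~Grauert
\cite{CG81}, A.~Hirschowitz \cite{Hir81} and J.-M.~Hwang \cite{Hwa19}. For flat
bundles, V.~I.~Arnold \cite{Arn76} discovered that small divisors come into play.
A line bundle of degree zero on an elliptic curve forces the formal principle if
it is Diophantine, and may fail to do so otherwise. His theorem was extended by
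Yu.~Il'yashenko and A.~Pyartli \cite{IP79}, X.~Gong and L.~Stolovitch
\cite{GS22,GS} and S.~Ogawa \cite{Oga}. Recently, S.~Filip and V.~Tosatti
\cite{FT26} found counterexamples in rational surfaces.

Between the theorems of Grauert and Arnold lie the bundles which are flat in some
directions and negative in the others. We say that a bundle $N$ on a compact
Riemann surface is of \emph{mixed type} if $N^*$ is nef, $\deg N<0$, and $N$ is
not negative. By the Harder--Narasimhan filtration, this means that
\begin{equation}\label{HN}
0\longrightarrow F\longrightarrow N\longrightarrow E\longrightarrow 0,
\end{equation}
where $F\ne0$ is semistable of degree zero and $E\neq0$ is negative. The curve then
need not be contractible and need not move, and the flat directions need not be
tangent to a submanifold, even formally. The linearization theorem
\cite[Theorem 5.5]{GS22} does not apply either, since it asks that $N$ be flat or
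that $H^0(TC\otimes S^\ell N^*)=0$ for all $\ell>1$. Formal aspects of elliptic
curves in higher codimension are discussed in \cite[\S27]{Arn83}. To our
knowledge, it was not known whether a bundle of mixed type on a curve of positive
genus can force the formal principle.

Our purpose is to answer this question. The answer depends on the genus. In genus
at least two, Grauert's theorem has a converse, whatever the arithmetic of $F$.

\begin{Theorem}\label{thA}
Let $C$ be a compact Riemann surface of genus $g\geq2$ and let $N$ be a vector
bundle of any rank on $C$, with $N^*$ nef and $\deg N<0$. Then $N$ forces the
formal principle if and only if $N$ is negative.
\end{Theorem}

The positive results require an arithmetic condition. For $C$ projective, we fix
a flat metric on the torus $\Pic^0(C)$. For
$F_1,\dots,F_r\in\Pic^0(C)$ and $\beta\in\mathbb Z^r$, we write
$F^\beta=\bigotimes F_j^{\beta_j}$ and $|\beta|=\sum|\beta_j|$.

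\begin{Definition}
Let $Z\subsetneq\Pic^0(C)$ be a closed analytic subset. We say that
$F=F_1\oplus\dots\oplus F_r$ is Brjuno relative to $Z$ if the numbers
$\omega(m)=\min\{1,\ \dist(F^\beta,Z):0<|\beta|\le m\}$ are positive and
\begin{equation}\label{Brjuno}
\sum_{j\ge0}2^{-j}\log\frac1{\omega(2^j)}<\infty .
\end{equation}
\end{Definition}

\begin{Remark}
Almost every $F$ is Brjuno relative to a given $Z$. Indeed, the
$\delta$-neighborhood of $Z$ has measure $O(\delta)$ and $F\mapsto F^\beta$
preserves Haar measure. The Borel--Cantelli lemma then gives
$\omega(m)\ge c\,m^{-r-1}$ almost surely.
\end{Remark}

On an elliptic curve, the sequence \eqref{HN} splits because
$H^1(F\otimes E^*)=0$. If $E$ is semistable, then $\End E$ is an iterated extension
of line bundles of degree zero \cite{Ati57}. We denote by $Q(E)\subset\Pic^0(C)$
the finite set of these line bundles. It contains $\cO$ and is stable under
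duality. If $E$ is indecomposable, then $E$ is semistable and $Q(E)$ consists of
torsion points \cite{Ati57}. In that case, a line bundle is Brjuno relative to
$Q(E)$ if and only if it is Brjuno relative to $\{\cO\}$.

\begin{Theorem}\label{thB}
Let $C$ be an elliptic curve and $N=F\oplus E$, where $F\in\Pic^0(C)$ and $E$ is
semistable of negative degree.
\begin{enumerate}[(I)]
\item Assume that $F$ is Brjuno relative to $Q(E)$. Then, for each neighborhood
$(M,C)$ with normal bundle $N$, either $C$ is exceptional in $M$ or $(M,C)$ is
linearizable. Moreover, $N$ forces the formal principle.
\item Assume that $E$ is indecomposable. If $F$ is torsion, or if $C$ has a
non-linearizable two-dimensional neighborhood with normal bundle $F$, then $N$
does not force the formal principle.
\end{enumerate}
\end{Theorem}

For curves in threefolds, this gives the following picture.

\begin{Corollary}\label{corA}
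Let $N$ be of mixed type and of rank two, on a curve of genus $g\ge1$. If $g\ge2$,
then $N$ does not force the formal principle. If $g=1$, it does whenever $F$ is
Brjuno relative to $\{\cO\}$, hence for almost every $F$. If $g=1$ and $F$ has
monodromy $(1,e^{2\pi i\theta})$, $\theta\in\mathbb R$, along a basis of periods,
then $N$ forces the formal principle if and only if $\theta$ is a Brjuno number.
\end{Corollary}

The convergence part of Theorem \ref{thB} is valid in all dimensions. In Section
\ref{secdec} we attach to each negative bundle $E$ a closed analytic subset
$Z(E)\subsetneq\Pic^0(C)$, which is a finite union of cohomology jumping loci.

\begin{Theorem}\label{thC}
Let $C$ be a projective manifold, let $E$ be a negative vector bundle on $C$, and
let $F=F_1\oplus\dots\oplus F_r$ be Brjuno relative to $Z(E)$. Then every formally
linearizable neighborhood with normal bundle $F\oplus E$ is linearizable.
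\end{Theorem}

\begin{Corollary}\label{corB}
Let $C$ be an abelian variety of dimension at least two, $E$ a negative line bundle
and $F=F_1\oplus\dots\oplus F_r$ Brjuno relative to $\{\cO\}$. Then every
neighborhood with normal bundle $F\oplus E$ is linearizable.
\end{Corollary}

\begin{Remark}
In genus one and rank two, we leave undecided the non-Brjuno bundles $F$ which do
not fall under (II). They form a set of measure zero. The optimal condition for
surfaces is asked for in \cite[\S6]{LTT19}. In genus one and higher rank, we do not
decide whether $N$ forces the formal principle when $E$ is unstable or
$\operatorname{rk}F\ge2$.
\end{Remark}

To prove convergence, we split the cohomological equation according to the degree
in the negative directions. In high degree (the \emph{Poincar\'e slice}), curvature
gives an estimate which is uniform in the flat twist. In low degree (the
\emph{Siegel slice}), small divisors occur, but only finitely many bundles are
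twisted, so that their non-split extensions cost only a fixed power. A splitting of
this kind is used for germs of maps with Jordan blocks by D.~DeLatte and
T.~Gramchev \cite{DG02} and by Y.~Mi and L.~Stolovitch \cite{MS22}, whose
terminology we keep. The alternative in (I) is an elliptic analogue of M.~Reid's
alternative for $(0,-2)$-curves \cite{Rei83}. As in \cite{Rei83,Jim92}, it is
detected by a non-reduced ideal. For Theorem \ref{thA}, we perturb the Poincar\'e
slice over a nonlinear neighborhood with normal bundle $F$. The perturbation is
formally trivial, but it destroys holomorphic functions. A related failure of the
formal principle, for line bundles on a fixed neighborhood, is studied by T.~Koike
\cite{Koi}.

Section \ref{secnot} fixes the notations and recalls the results that we use.
Sections \ref{secdec} and \ref{secest} contain the decomposition and the linear
estimates, and Theorem \ref{thC} is proved in Section \ref{secconv}. The
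counterexamples are built in Section \ref{secdiv}. Section \ref{secell} deals with
elliptic curves and abelian varieties.

\section{Notations and preliminaries}\label{secnot}

We shall use the following known results.
\begin{enumerate}[(a)]
\item Let $I$ be the ideal of $C$ in $M$. If $J$ is a coherent ideal with zero set
$C$ and $J/IJ$ is an ample vector bundle on $C$, then $C$ is \emph{exceptional},
that is, it can be blown down to a point \cite[\S3, Satz 8]{Gra62}.
\item If $C$ is exceptional in $M$, the formal principle holds for $(M,C)$
\cite{HR64,Kos81}; see also \cite[\S1.6]{CM}.
\item On a curve, a bundle is negative if and only if all its nonzero subbundles
have negative degree \cite{Har71}. Stable bundles of degree zero are unitary flat,
and tensor products and symmetric powers of semistable bundles are semistable
\cite{NS65,Har71}.
\end{enumerate}

Let $(x,v)$ be local coordinates on $N$, with $v$ linear on the fibers. A vector
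field $a(x,v)\partial_x+b(x,v)\partial_v$ has \emph{weight} $k$ if $a$ and $b$ are
homogeneous in $v$ of degrees $k$ and $k+1$. The holomorphic fields of weight $k$
are the sections of a vector bundle $V_k$ on $C$.

For $m\ge1$, let $\cG_m$ be the sheaf on $C$ of automorphisms $g$ of the completion
of $N$ such that
\[
x\circ g-x=O(|v|^m),\qquad v\circ g-v=O(|v|^{m+1}).
\]
The operator $g^*-\mathrm{id}$ raises the order of vanishing by $m$. Hence, taking
the terms of weight less than $2m$ in $g-\mathrm{id}$ defines an isomorphism of
sheaves of groups
\begin{equation}\label{abelian}
\cG_m/\cG_{2m}\simeq V_m\oplus\dots\oplus V_{2m-1},
\end{equation}
which is independent of the coordinates and whose inverse is the exponential.

Let $(U_i)$ be a covering of $C$ by small coordinate balls. A neighborhood $(M,C)$
has charts $\psi_i$, which map the germ of $N$ along $U_i$ to $M$ and induce the
identity on $U_i$ and on $N$. Its \emph{cocycle}
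$\Phi_{ij}=\psi_i^{-1}\circ\psi_j$ takes values in $\cG_1$. After composition with a
linear automorphism of the total space of $N$, any formal or holomorphic
linearization induces the identity on $C$ and on $N$. Thus $(M,C)$ is formally
linearizable if and only if $\Phi_{ij}=g_i\circ g_j^{-1}$ for some
$g_i\in\cG_1(U_i)$.

\begin{Lemma}\label{cobound}
Assume that $(M,C)$ is formally linearizable and that $\Phi_{ij}\in\cG_m$. Then, for
$m\le k<2m$, the terms of weight $k$ of the $\Phi_{ij}$ form a coboundary with
values in $V_k$.
\end{Lemma}
\begin{proof}
Suppose that all $g_i$ lie in $\cG_k$ for some $k<m$. Their terms of weight $k$
agree on overlaps and define a field $X\in H^0(C,V_k)$. The maps
$g_i\circ\exp(-X)$ lie in $\cG_{k+1}$ and give the same cocycle. We may therefore
assume that $g_i\in\cG_m$, and we conclude by \eqref{abelian}.
\end{proof}

\section{The cohomological equation and its decomposition}\label{secdec}

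In Sections \ref{secdec}--\ref{secconv}, $N=F\oplus E$ is as in Theorem \ref{thC}.
We write $v=(t,y)$, where $y\in E$ and $t_j$ is the coordinate of $F_j$ in a flat
unitary frame. The linearized conjugacy equation is
\begin{equation}\label{cohom}
X_i-X_j=X_{ij},\qquad X_i\in V_k(U_i).
\end{equation}
For $b\ge-1$, let $\cT_b$ be the bundle of vector fields of weight $b$ on the total
space of $E$. We have $\cT_{-1}=E$, and for $b\ge0$ an exact sequence
\begin{equation}\label{Tb}
0\to E\otimes S^{b+1}E^*\to\cT_b\to TC\otimes S^bE^*\to0 .
\end{equation}
The transition functions of the $t_j$ are constant. Expanding in monomials
$t^\alpha$, $\alpha\in\mathbb N^r$, thus gives a holomorphic direct sum
\begin{equation}\label{decomp}
V_k=\bigoplus_{|\alpha|+b=k}\cT_b\otimes F^{-\alpha}\ \oplus\
\bigoplus_{j=1}^r\ \bigoplus_{|\alpha|+b=k+1}S^bE^*\otimes F^{e_j-\alpha}.
\end{equation}
It has $O(k^r)$ summands. Each of them has the form $W\otimes F^\beta$, with
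$W=\cT_b$ or $W=S^bE^*$ and $|\beta|\le k+2$.

Let $\PP(E)$ be the bundle of lines in $E$. Since $\cO(1)$ is ample, $\cO(-1)$ has a
metric of negative curvature. This metric is a homogeneous and locally Lipschitz
function $|y|$ on $E$. We fix an $S^1$-invariant Hermitian metric on the manifold
$E$. We give $N$ the local product of this metric with $\sum|dt_j|^2$.

Let $\mathcal A=T(E\setminus C)/\mathbb C^*$, a vector bundle on $\PP(E)$, with the
metric induced from the hypersurface $\{|y|=1\}$. For $b\ge0$, sections of $\cT_b$
and $S^bE^*$ are the same as fiberwise holomorphic sections of
$\mathcal A\otimes\cO(b)$ and $\cO(b)$ on $\PP(E)$. Fix a K\"ahler form on $\PP(E)$
and let $\mathcal K$ be its canonical bundle. Choose $b_0\ge0$ such that, for
$b\geq b_0$, the curvatures of
\begin{equation}\label{nakano}
\mathcal A\otimes\cO(b)\otimes\mathcal K^{-1}\quad\text{and}\quad
\cO(b)\otimes\mathcal K^{-1}
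\end{equation}
are bounded below by the K\"ahler form in the sense of Nakano. This bound is
unchanged after tensoring by any $P\in\Pic^0(C)$ with its flat metric.

\begin{Definition}
The Poincar\'e slice (resp.\ the Siegel slice) consists of the summands of
\eqref{decomp} with $b\ge b_0$ (resp.\ $b<b_0$).
\end{Definition}

For a vector bundle $W$, let $Z_W$ be the set of $P\in\Pic^0(C)$ at which
$h^0(W\otimes P)$ exceeds its minimum. By semicontinuity, it is a proper closed
analytic subset. We define
\[
Z(E)=\bigcup_{b\ge-1}Z_{\cT_b}\ \cup\ \bigcup_{b\ge0}Z_{S^bE^*}.
\]
For $b\ge b_0$, Nakano's vanishing theorem on $\PP(E)$ shows that $h^0(W\otimes P)$
is an Euler characteristic, so that $Z_W=\emptyset$. The union is therefore finite.

\section{Estimate of the solution to the cohomological equation}\label{secest}

Choose finitely many charts $x_i$ of $C$ whose images contain the closed ball of
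radius $4$, and over which $E$ and the flat bundles $F_j$ are trivial. Set
$U_i^s=\{|x_i|<s\}$. We assume that the $U_i^1$ cover $C$. Define
\[
\Omega_i(s,\rho)=\{(x,t,y):x\in U_i^s,\ \max_j|t_j|<\rho,\ |y|<\rho\},\qquad
\Omega_{ij}=\Omega_i\cap\Omega_j .
\]
The letter $K$ denotes constants which depend only on $N$ and on the choices made
so far. The aim of this section is the following estimate.

\begin{Proposition}\label{linear}
There is $\nu>0$ with the following property. Let $k\ge1$, $2\le s-\delta<s\le3$ and
$\frac12\le\rho\le1$. Let $(X_{ij})$ be a coboundary with values in $V_k$ for the
covering $(U_i^s)$. Then \eqref{cohom} has a solution such that
\[
\max_i\sup_{\Omega_i(s-\delta,\rho)}|X_i|\le
K\Big(\frac{k}{\delta\,\omega(k+2)}\Big)^{\nu}
\max_{i,j}\sup_{\Omega_{ij}(s,\rho)}|X_{ij}| .
\]
\end{Proposition}

We first solve $\db$ on each slice. For sections of $W\otimes P$ and for forms on
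$C$ with values in it, $\|\cdot\|_2$ denotes the $L^2$ norm on $\{|y|=1\}$.

\begin{Lemma}\label{poincare}
Let $W=\cT_b$ or $S^bE^*$ with $b\ge b_0$, and let $P\in\Pic^0(C)$. Each smooth
$\db$-exact $(0,1)$-form $\varphi$ with values in $W\otimes P$ can be written
$\varphi=\db u$ with $\|u\|_2\le K\|\varphi\|_2$, where $K$ is independent of $b$
and $P$.
\end{Lemma}
\begin{proof}
View $\varphi$ as a $\db$-closed form on $\PP(E)$. By \eqref{nakano} and the $L^2$
existence theorem for Nakano positive bundles \cite[Ch.~VIII, \S6]{Dem}, there is a
smooth solution $u$ on $\PP(E)$ with the required bound. As $\varphi$ vanishes on the
fibers of $\PP(E)\to C$, the section $u$ is fiberwise holomorphic. It is thus a
section of $W\otimes P$.
\end{proof}

\begin{Lemma}\label{siegel}
Let $W$ be a fixed Hermitian holomorphic bundle on $C$. There are $K_W,\nu_W>0$ such
that, for $P\notin Z_W$, each smooth $\db$-exact $(0,1)$-form $\varphi$ with values
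in $W\otimes P$ can be written $\varphi=\db u$ with
\[
\|u\|_{L^2}\le K_W\min\{1,\dist(P,Z_W)\}^{-\nu_W}\|\varphi\|_{L^2}.
\]
\end{Lemma}
\begin{proof}
We must bound from below the first nonzero eigenvalue of $\db^*\db$ on sections of
$W\otimes P$. By compactness, it suffices to do so for $P$ near a given $P_0$. These
bundles are described by the operators $\db+\xi$ on the fixed Hermitian bundle
$W\otimes P_0$, where $\xi$ is a small harmonic $(0,1)$-form. The elliptic operators
$\Delta_\xi=(\db+\xi)^*(\db+\xi)$ depend real analytically on $\xi$.

Let $h_0=h^0(W\otimes P_0)$ and let $h$ be the minimum of $h^0(W\otimes P)$. There
is $\varepsilon\in(0,1)$ such that, for small $\xi$, exactly $h_0$ eigenvalues of
$\Delta_\xi$ lie in $[0,\varepsilon)$ and the others exceed $2\varepsilon$. If
$h_0=h$, the small eigenvalues all vanish and we are done. Otherwise, let $e(\xi)$
be their elementary symmetric function of degree $h_0-h$. It is real analytic,
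because the corresponding spectral projection is. At least $h$ of the small
eigenvalues vanish, so $e$ is the product of the $h_0-h$ largest ones. Hence $e$
vanishes exactly on $Z_W$, and off $Z_W$ it is at most the first nonzero eigenvalue.
The \L ojasiewicz inequality for $e$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
A homothety of ratio $\rho$ distorts the metric by a bounded factor, so we may take
$\rho=1$. The projections onto the summands of \eqref{decomp} are obtained by
averaging over the rotations of $t_1,\dots,t_r,y$ and by projecting orthogonally
onto $TE$ or $F_j$. They do not increase the supremum. Since the number of summands
is polynomial in $k$, we may assume that $X_{ij}$ takes values in a single summand
$W\otimes F^\beta$. We drop the factor $t^\alpha$ and normalize the supremum of
$|X_{ij}|$ to be at most $1$.

Let $(\chi_l)$ be a partition of unity subordinate to $(U_l^1)$ and set
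$f_i=\sum_l\chi_lX_{il}$ on $U_i^s$. Then $f_i-f_j=X_{ij}$ and $|f_i|\le1$. The forms
$\db f_i$ define a global form $\varphi$ with $\|\varphi\|_2\le K$. It is exact
because $(X_{ij})$ is a coboundary. We can write $\varphi=\db u$ with
\[
\|u\|_2\le K\,\omega(k+2)^{-\nu_0},
\]
for a fixed $\nu_0$. On the Poincar\'e slice, this is Lemma \ref{poincare}. On the
Siegel slice, only finitely many bundles $W$ occur. We use Lemma \ref{siegel} if
$\beta\neq0$, and the closed range of $\db$ on $W$ if $\beta=0$.

The sections $X_i=f_i-u$ are holomorphic and solve \eqref{cohom}. They are
homogeneous in $y$ of degree at most $k+1$. Their $L^2$ norm on
$\{x\in U_i^s,\ |y|<1+1/k\}$ is therefore at most $K\omega(k+2)^{-\nu_0}$. This set
contains a ball of radius $\delta/(Kk)$ around each point of
$\{x\in U_i^{s-\delta},\ |y|\le1\}$. The mean value inequality on these balls ends
the proof.
\end{proof}

\section{Convergence proof}\label{secconv}

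\subsection{Idea}
We use the scheme of A.~D.~Brjuno \cite{Brj71} and H.~R\"ussmann \cite{Rus02}, in
which each step doubles the order of the cocycle. A cocycle of order $m$ gains a
factor $e^{-m\delta}$ when the radius is multiplied by $e^{-\delta}$. We choose
$\delta$ so that this gain absorbs the loss in Proposition \ref{linear}. By
\eqref{Brjuno}, the sum of all the $\delta$ is finite.

\subsection{Set up}
The \emph{displacement} of a map $\Phi$ is the supremum of $\dist(\Phi(p),p)$. Fix
$\eta>0$ so small that the $\eta$-neighborhood of each $\Omega_i(3,1)$ is relatively
compact in $N|_{U_i^4}$. There is $c>0$ such that, for $2\le s-\delta<s\le3$ and
$\frac12\le\rho\le1$,
\begin{equation}\label{margin}
\text{the $c\delta$-neighborhood of }\Omega_i(s-\delta,\rho e^{-\delta})
\text{ is contained in }\Omega_i(s,\rho).
\end{equation}
For an integer $m_0\ge3$ and $n\ge0$, we set
\[
m_n=2^nm_0,\quad \delta_n=\frac{2\nu+3}{m_n}\log\frac{m_n}{\omega(4m_n)},\quad
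s_n=3-4\sum_{l<n}\delta_l,\quad \rho_n=e^{s_n-3}.
\]
By \eqref{Brjuno}, we have $4\sum\delta_n\le\log2$ when $m_0$ is large. Then
$s_n\ge2$ and $\rho_n\ge\frac12$.

Let $(M,C)$ be formally linearizable, with $\Phi_{ij}=g_i\circ g_j^{-1}$ over
$U_i^4\cap U_j^4$. Composing $\psi_i$ with a Taylor polynomial of $g_i$ in $v$, we
obtain a holomorphic cocycle in $\cG_{m_0}$. After conjugation by a homothety of
small ratio, it is defined on $\Omega_{ij}(3,1)$ and has displacement at most
$\eta$. We call it $\Phi^0_{ij}$.

\subsection{Induction}
\begin{Lemma}
If $m_0$ is large enough, there are cocycles $\Phi^n_{ij}$ and holomorphic vector
fields $X_i^n$, $n\ge0$, such that:

$(1.n)$ $\Phi^n_{ij}$ belongs to $\cG_{m_n}$, is holomorphic on
$\Omega_{ij}(s_n,\rho_n)$, and has displacement at most $\eta$ there;

$(2.n)$ $\exp X_i^n$ belongs to $\cG_{m_n}$ and maps $\Omega_i(s_{n+1},\rho_{n+1})$
into $\Omega_i(s_n,\rho_n)$, and
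\[
\Phi^{n+1}_{ij}=\exp(-X_i^n)\circ\Phi^n_{ij}\circ\exp(X_j^n).
\]
\end{Lemma}
\begin{proof}
Assume $(1.n)$ and omit the index $n$. Let $X_{ij,k}$ be the term of weight $k$ of
$\Phi_{ij}$, for $m\le k<2m$. By Cauchy's inequalities on the complex lines of the
fibers, $|X_{ij,k}|\le K$ on $\Omega_{ij}(s,\rho)$. By the Schwarz lemma, the
displacement of $\Phi_{ij}$ on $\Omega_{ij}(s,\rho e^{-\delta})$ is at most
$Ke^{-m\delta}\le Km^{-2}$.

The cocycle is still formally linearizable, so the $X_{ij,k}$ are coboundaries by
Lemma \ref{cobound}. Let $X_{i,k}$ be given by Proposition \ref{linear} and let
$X_i=\sum_kX_{i,k}$. By homogeneity, and since $\delta\ge1/m$, we have on
$\Omega_i(s-\delta,\rho e^{-\delta})$
\[
|X_i|\le Km\Big(\frac{2m^2}{\omega(4m)}\Big)^\nu e^{-m\delta}\le Km^{-2}.
\]
For large $m_0$, we have $Km^{-2}\le\min(\eta/3,c\delta)$. Apply \eqref{margin} to
each of the three factors of $\exp(-X_i)\circ\Phi_{ij}\circ\exp(X_j)$. We see that
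this map is defined on $\Omega_{ij}(s-4\delta,\rho e^{-4\delta})$ and has
displacement at most $\eta$. It lies in $\cG_{2m}$ by \eqref{abelian} and
\eqref{cohom}. This proves $(2.n)$ and $(1.n+1)$.
\end{proof}

The maps $\exp X_i^0\circ\dots\circ\exp X_i^n$ send $\Omega_i(2,\frac12)$ into
$\Omega_i(3,1)$, and each of their Taylor coefficients in $v$ is eventually
independent of $n$. By Montel's theorem, they converge to a holomorphic map
$G_i\in\cG_{m_0}$. The identity $\Phi^0_{ij}\circ G_j=G_i$ holds formally, hence near
the zero section. The charts of $M$, composed with the $G_i$, thus glue to a
biholomorphism from $(N,C)$ to $(M,C)$. Theorem \ref{thC} is proved. \qed

\section{Formally isomorphic neighborhoods which are not biholomorphic}\label{secdiv}

In this section, $C$ is a compact Riemann surface of genus $g$ and $N$ is as in
\eqref{HN}. The sequence is not assumed to split.

\begin{Proposition}\label{counter}
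Assume that $g\ge2$, or that $g=1$ and $F$ is a torsion line bundle. Then there are
two neighborhoods with normal bundle $N$ which are formally isomorphic but not
biholomorphic.
\end{Proposition}

Together with (a) and (b), applied with $J=I$, this proves Theorem \ref{thA}.

Let $x$ be a coordinate centered at a point $p_0\in C$ and defined for $|x|<3$. We
cover $C$ by $U_0=\{|x|<2\}$ and $U_1=C\setminus\{|x|\le1\}$. Trivialize \eqref{HN}
over $\{|x|<3\}$ and over $C\setminus\{p_0\}$. The transition of $N$ from $U_0$ to
$U_1$ is then
\[
(t,y)\mapsto(A(x)t+B(x)y,\ D(x)y).
\]
A gluing map $T(x,t)=A(x)t+O(|t|^2)$, holomorphic near
$\{1\le|x|\le2,\ t=0\}$, defines a neighborhood $(Y,C)$ with normal bundle $F$ and a
retraction $\pi:Y\to C$. We look for $T$ with the following Liouville property.
\begin{enumerate}
\item[(L)] For every holomorphic vector bundle $W$ on $C$, every holomorphic section
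of $\pi^*W$ near $C$ is independent of $t$.
\end{enumerate}
In rank one, our $Y$ is a ruled surface of the kind considered by Serre, and (L)
reflects the pseudoconcavity found by T.~Ueda \cite{Ued83}. For arbitrary rank, we
rely on an estimate in the Bargmann--Fock norm.

\begin{Lemma}\label{fock}
Let $F'$ be a unitary flat bundle, $\vartheta\ne0$ a harmonic $(0,1)$-form with
values in $F'^*$, and $W$ a holomorphic bundle. Let $w_k$, $k\geq0$, be smooth
sections of $W\otimes S^kF'^*$ such that
\[
\db w_0=0,\qquad \db w_k+\vartheta w_{k-1}=0\ \ (k\ge1),\qquad
|w_k(t)|\le \frac{R^{k+1}|t|^k}{k!}
\]
for some $R$. Then all $w_k$ vanish.
\end{Lemma}
\begin{proof}
In a flat unitary frame and a local coordinate $x$, write
$\vartheta=\ell\,d\bar x$ with $\ell=\sum\ell_j(x)t_j$. The $\ell_j$ are
antiholomorphic, so $\vartheta$ has finitely many zeros. Choose a metric on $W$ which
is flat near them. Its curvature $\Theta=[\nabla_x,\partial_{\bar x}]$ then satisfies
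$|\Theta|\le\kappa|\ell|^2$ for some constant $\kappa>0$.

Give $S^kF'^*$ the norm for which the $t^\alpha/\sqrt{\alpha!}$ are orthonormal. The
adjoint of multiplication by $\ell$ is $\ell^*=\sum\bar\ell_j\partial_{t_j}$. It has
holomorphic coefficients, and $|\ell w|^2=|\ell|^2|w|^2+|\ell^*w|^2$. With respect to
$i\,dx\wedge d\bar x$, the integrals
\[
a_k=\int_C|\ell|^2|w_k|^2,\qquad b_k=\int_C|\ell^*w_k|^2,\qquad
d_k=\int_C|\partial_{\bar x}w_k|^2
\]
are well defined. The equation gives $d_0=0$ and $d_{k+1}=a_k+b_k$. For $k\ge1$,
Stokes' formula gives
\[
d_k=-\int_C\langle\partial_{\bar x}w_k,\ell w_{k-1}\rangle
=-\int_C\langle\partial_{\bar x}(\ell^*w_k),w_{k-1}\rangle
=\int_C\langle\ell^*w_k,\nabla_xw_{k-1}\rangle .
\]
Since $F'$ is flat, the Bochner--Kodaira identity yields
$\int_C|\nabla_xw_{k-1}|^2\le d_{k-1}+\kappa a_{k-1}$. Therefore
\[
d_k^2\le b_k\,(d_{k-1}+\kappa a_{k-1}).
\]
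If $d_{k-1}\le\kappa b_{k-1}$, the right-hand side is at most $\kappa b_kd_k$, and so
$d_k\le\kappa b_k$. By induction, $d_k\le\kappa b_k\le\kappa d_{k+1}$ for all $k$.

On the other hand, our norm is the $L^2$ norm for the Gaussian weight $e^{-|t|^2}$.
The growth assumption thus gives $d_k\le R_1^{k}/k!$ for some $R_1$. Letting
$n\to\infty$ in $d_k\le\kappa^nd_{k+n}$, we obtain $d_k=0$ for all $k$. Then
$a_k=0$, and $w_k=0$.
\end{proof}

\begin{Lemma}\label{liouville}
Under the assumptions of Proposition \ref{counter}, there is a gluing map $T$ with
property (L).
\end{Lemma}
\begin{proof}
Assume first that $F$ has a unitary flat subbundle $F'$ with $H^1(F'^*)\ne0$. If
$g\geq2$, any stable subbundle of degree zero will do, by (c) and Riemann--Roch. The
map $H^1(F^*)\to H^1(F'^*)$ is onto. Choose a class with nonzero image and represent
it by a cocycle $a(x)$. It defines an extension $0\to\cO\to\widetilde F\to F\to0$
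with transition $(z,t)\mapsto(z+a(x)t,A(x)t)$. Let $Y$ be the germ of
$\PP(\widetilde F)$ along $\PP(\cO)$, so that
\[
T(x,t)=\frac{A(x)t}{1+a(x)t}.
\]
Choose a smooth splitting $\widetilde F=\cO\oplus F$. A smooth and fiberwise
holomorphic function $u(x,z,t)$ is holomorphic if and only if
$\db u-\vartheta(t)\partial_zu=0$, where the $F^*$-valued form $\vartheta$ represents
the chosen class up to sign. We can choose the splitting so that $\vartheta|_{F'}$ is
harmonic. It is then nonzero.

A section of $\pi^*W$ near $C$ is a series $u=\sum_{k\ge0}u_k(t)z^{-k}$, where $u_k$
is a smooth section of $W\otimes S^kF^*$ and $|u_k(t)|\le R^{k+1}|t|^k$. It is
holomorphic if and only if $\db u_0=0$ and $\db u_k+(k-1)\vartheta u_{k-1}=0$ for
$k\ge1$. Set $w_0=0$ and $w_k=u_k/(k-1)!$ for $k\geq1$. Then
$\db w_k+\vartheta w_{k-1}=0$.

Suppose that the $w_k$ are not all zero. Let $j$ be the smallest of their orders of
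vanishing along $F'\subset F$. The terms of order $j$ of the $w_{k+j}$ are sections
of $W\otimes S^j(F/F')^*\otimes S^kF'^*$, not all zero. They satisfy the same
recursion with $\vartheta|_{F'}$, since $F'$ is a holomorphic subbundle. By Cauchy's
inequalities, they satisfy the growth condition of Lemma \ref{fock}. This contradicts
that lemma. Hence $u=u_0$, which is (L).

Assume now that $g=1$ and that $F$ is a line bundle of order $n$. Let $a(x)$
represent a nonzero class in $H^1(F^{-n})$ and set
$T(x,t)=A(x)t\,(1+a(x)t^n)^{-1/n}$. The variable $t^n$ is glued as in the first part,
for the trivial bundle $F^n$. If $u$ is a section of $\pi^*W$, the sums
$\sum_{\zeta^n=1}u(x,\zeta t)^j\in S^jW$ are functions of $(x,t^n)$. They are
therefore independent of $t$. Each component of $u(x,\cdot)$ then takes finitely many
values, so it is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
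Let $T$ satisfy (L). We fix three positive integers:
\begin{itemize}
\item $p$, such that $H^0(S^pE^*)\neq0$;
\item $q$, larger than the order at $p_0$ of every nonzero section of $S^jE^*$,
$j\le p$;
\item $b$, such that $H^1(N\otimes S^iF^*\otimes S^jE^*)=0$ for all $i\ge0$ and
$j>b$.
\end{itemize}
The integer $b$ exists by (c). Indeed, the minimal slope of the last bundle is at
least $\mu_{\min}(N)+j\mu_{\min}(E^*)$, which exceeds $2g-2$ for large $j$. Define
\begin{align*}
G_0(x,t,y)&=\big(x,\ T(x,t)+B(x)y,\ D(x)y\big),\\
\sigma(x,t,y)&=\big(x,\ t,\ (1+x^{-q}t_1y_1^b)\,y\big).
\end{align*}
Let $M_0$ and $M_1$ be the neighborhoods glued by $G_0$ and $G_0\circ\sigma$. Both
have normal bundle $N$.

\emph{They are formally isomorphic.} Let $\Gamma$ be the sheaf of formal
automorphisms which fix $x$ and are the identity modulo $(y)^{b+1}$. It contains
$\sigma$, and it is normalized by $G_0$. Consider a gluing $G_0\circ\gamma$, where
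$\gamma\in\Gamma$ and $\gamma-\mathrm{id}$ has order $k$ in $(t,y)$. The term of
degree $k$ of $\gamma$ is a section $h$, over $U_0\cap U_1$, of the subbundle
\[
N\otimes\big(S^{b+1}E^*\cdot S^{k-b-1}N^*\big)\subset N\otimes S^kN^*.
\]
This subbundle has a filtration with quotients $N\otimes S^{k-j}F^*\otimes S^jE^*$,
$j>b$, so its $H^1$ vanishes. Thus $h=h^0-h^1$, with $h^i$ a holomorphic section over
$U_i$. The maps $g_i=\mathrm{id}+h^i$ lie in $\Gamma$, and
$g_1\circ G_0\circ\gamma\circ g_0^{-1}=G_0\circ\gamma'$ with $\gamma'\in\Gamma$ and
$\gamma'-\mathrm{id}$ of order greater than $k$. Starting from $\gamma=\sigma$ and
iterating, we get a formal isomorphism.

\emph{They are not biholomorphic.} A nonzero section of $S^pE^*$ defines a
holomorphic function on $M_0$ which vanishes on $C$ to order exactly $p$. We show
that $M_1$ has no such function. Suppose that $u$ is one, given by $u^0$ and $u^1$ in
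the two charts. Then $u^0=\hat u\circ\sigma$, where $\hat u=u^1\circ G_0$. We denote
by a lower index $j$ the homogeneous part of degree $j$ in $y$. Let $j_0\le p$ be the
order of $u$ along $Y=\{y=0\}$. By (L), $u|_Y$ is independent of $t$, hence zero, so
$j_0\ge1$. Expanding $\hat u\circ\sigma$ gives
\begin{equation}\label{jump}
u^0_j=\hat u_j\quad(j<j_0+b),\qquad
u^0_{j_0+b}=\hat u_{j_0+b}+j_0\,x^{-q}t_1y_1^b\,u^0_{j_0}.
\end{equation}
If the $u^1_i$ with $i<j$ are independent of $t$, then
$\hat u_j=u^1_j(x,T(x,t),D(x)y)$. For $j<j_0+b$, the pair $(u^0_j,u^1_j)$ is then a
section of $\pi^*S^jE^*$ on $Y$, and it is independent of $t$ by (L). By induction,
this holds for all $j<j_0+b$. In particular, $u_{j_0}$ is a nonzero element of
$H^0(C,S^{j_0}E^*)$.

For $j=j_0+b$, formula \eqref{jump} shows that
\[
\big(u^0_j-j_0\,x^{-q}t_1y_1^b\,u^0_{j_0},\ \ u^1_j\big)
\]
is a holomorphic section of $\pi^*(S^jE^*\otimes\cO(qp_0))$. By (L) again, it is
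independent of $t$. Its polar part at $x=0$ is divisible by $t_1$, so it is zero.
Hence $u_{j_0}$ vanishes at $p_0$ to order at least $q$, contrary to the choice of
$q$.
\end{proof}

\section{Neighborhoods of elliptic curves and abelian varieties}\label{secell}

Let $C$, $F$ and $E$ be as in Theorem \ref{thB}, and let $\mu>0$ be the slope of
$E^*$. By \eqref{Tb} and (c), the bundles $\cT_b$ and $S^bE^*$ are semistable of slope
$b\mu$. For $b\ne0$, the dimension of the space of sections of their twists by
$\Pic^0(C)$ is therefore constant, and for $b>0$ these twists have no $H^1$. For
$b=0$, their twists by $P\notin Q(E)$ have no cohomology. It follows that
$Z(E)\subset Q(E)$. Moreover, \eqref{decomp} gives
\begin{equation}\label{H1}
H^1(C,V_m)=H^1(C,E\otimes F^{-m-1})\qquad\text{if }F^m\notin Q(E).
\end{equation}

\begin{Lemma}\label{alternative}
Assume that $F^m\notin Q(E)$ for all $m\ge1$, and let $(M,C)$ have normal bundle
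$F\oplus E$. Then $(M,C)$ is formally linearizable or $C$ is exceptional in $M$.
\end{Lemma}
\begin{proof}
Suppose that the cocycle lies in $\cG_m$, and set $l=m+1$. By \eqref{H1}, a change of
charts in $\cG_m$ reduces its term of weight $m$ to $\xi_{ij}t^l\partial_y$, where
$\xi=(\xi_{ij})$ is a cocycle with values in $E\otimes F^{-l}$. If $\xi$ is a
coboundary, a further change puts the cocycle in $\cG_{m+1}$. If this happens at every
step, then $(M,C)$ is formally linearizable.

Otherwise, we reach a step where the class of $\xi$ is nonzero. Modulo $I^{l+1}$, we
have
\[
y\circ\Phi_{ij}\equiv y+\xi_{ij}t^l,\qquad t^l\circ\Phi_{ij}\equiv t^l .
\]
The local ideals $(y,t^l)=(y)+I^l$ therefore glue to a coherent ideal $J$ on $M$, with
zero set $C$. Since $I^{l+1}\subset IJ$, the sheaf $J/IJ$ is the vector bundle with
local frame $(y,t^l)$. Its dual $N_J$ is an extension
\[
0\to E\to N_J\to F^l\to0
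\]
whose class is $\pm\xi\ne0$. Let $S\subset N_J$ be a nonzero subbundle. The kernel of
$S\to F^l$ is zero or has negative degree, and the image has degree at most zero. If
$\deg S\geq0$, then $S\to F^l$ is an isomorphism and the extension splits, which is
false. Hence $N_J$ is negative by (c), and $C$ is exceptional by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(I) If $(M,C)$ is formally linearizable, so is every neighborhood formally isomorphic
to it. All of them are linearizable by Theorem \ref{thC}, since $Z(E)\subset Q(E)$.
Otherwise, $C$ is exceptional by Lemma \ref{alternative}, and (b) applies.

(II) The torsion case is Proposition \ref{counter}. Assume that $F$ is not torsion.
Then $F^m\notin Q(E)$ for all $m\ge1$. Let $(Y,C)$ be a non-linearizable surface with
normal bundle $F$. The bundle $E$ extends to $Y$: extend the coordinate $x$ of Section
\ref{secdiv} to $Y$ near $p_0$, and glue trivial bundles on $Y\setminus\{x=0\}$ and
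near $\{x=0\}$ by $D(x)$. Let $M$ be the total space of this extension. The normal
bundle of $C$ in $M$ is $F\oplus E$.

The curve $C$ has self-intersection zero in $Y\subset M$, so it is not exceptional in
$M$. By Lemma \ref{alternative}, $(M,C)$ is formally linearizable. If it were
linearizable, the image of $Y$ in $F\oplus E$ would be tangent to $F$ along $C$. The
projection onto $F$ would then linearize $(Y,C)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Only the last assertion remains to be proved. Here $\dist(F^k,\cO)$ is comparable to
$\dist(k\theta,\mathbb Z)$. So $F$ is Brjuno relative to $\{\cO\}$ if and only if
$\theta$ is a Brjuno number. If $\theta$ is rational, then $F$ is torsion and (II)
applies.

Let $\theta$ be irrational and not Brjuno, and set $\lambda=e^{2\pi i\theta}$. By
J.-C.~Yoccoz's theorem \cite{Yoc95}, the germ $h(t)=\lambda t+t^2$ is not
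linearizable. Write $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and let $Y$ be the
suspension defined by $(z,t)\sim(z+1,t)\sim(z+\tau,h(t))$. Its normal bundle is $F$.
A linearization of $Y$ would give a function $f=t+\sum_{k\ge2}f_k(z)t^k$, of period
$1$ in $z$, with $f(z+\tau,h(t))=\lambda f(z,t)$. If $f_2,\dots,f_{k-1}$ are constant,
then $f_k'(z+\tau)=\lambda^{1-k}f_k'(z)$. So $f_k'$ is bounded, hence constant, hence
zero. Thus $f$ would be independent of $z$ and would linearize $h$. Therefore $Y$ is
not linearizable, and (II) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By \eqref{Tb}, the bundles $\cT_b$ and $S^bE^*$ are iterated extensions of copies of
$E^{-b}$. Let $P\in\Pic^0(C)$. Since $\dim C\ge2$, the group $H^1(E^{-b}\otimes P)$
vanishes, and $h^0(E^{-b}\otimes P)$ is independent of $P$, except when $b=0$ and
$P=\cO$. Hence $Z(E)\subset\{\cO\}$. In \eqref{decomp}, a summand with $b=0$ and
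$\beta=0$ occurs only for $k=0$. Thus $H^1(V_k)=0$ for all $k\ge1$. Every neighborhood
is then formally linearizable, and Theorem \ref{thC} applies.
\end{proof}

\end{document}
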